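\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\hP}{h_{\rm P}}
\newcommand{\SA}{\Sigma_{\mathbf A}}
\newcommand{\sch}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\capa}{cap}

\title[Birkhoff averages with arbitrary weights]{Spectrum of weighted Birkhoff averages with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the averages $\frac1{S_n}\sum_{k<n}s_k\phi(T^kx)$, where $S_n=\sum_{k<n}s_k$, for nonnegative nonsummable weights which need not be monotone. For decreasing weights on a mixing subshift of finite type, B\'ar\'any, Rams and Shi proved that the entropy spectrum is the unweighted one, and that the packing spectrum is either the unweighted one or constant. We give a necessary and sufficient condition on the weights for each of these conclusions. We also determine both spectra for all weights with $s_n/S_n\to0$, an assumption which cannot be dropped. The results cover all systems with specification, all continuous Banach valued potentials and all level sets.
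\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous map $T$ of a compact metric space $(X,d)$ and a \emph{potential}, by which we mean a continuous map $\phi$ from $X$ to a real Banach space $\BB$. Multifractal analysis asks for the size of the sets
$$
E_\phi(\alpha)=\Big\{x\in X:\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\phi(T^kx)=\alpha\Big\}.
$$
The question goes back to Besicovitch \cite{Be} and Eggleston \cite{E}. We measure size by Bowen's topological entropy $\htop$ and by the packing entropy $\hP$. On a subshift with the metric $e^{-\min\{n:x_n\ne y_n\}}$ these are the Hausdorff and the packing dimension. Let $L(\phi)$ be the set of integrals of $\phi$ with respect to invariant probability measures, and put
$$
H_\phi(\alpha)=\sup\Big\{h(\mu):\mu\text{ is invariant and }\int\phi\,d\mu=\alpha\Big\}.
$$
The supremum and both entropies of the empty set are taken to be $-\infty$. For systems with specification, $\htop(E_\phi(\alpha))=\hP(E_\phi(\alpha))=H_\phi(\alpha)$; see \cite{FFW,TV,PS,FLP,ZCC}.

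Throughout, $\N=\{0,1,\dots\}$, and a \emph{weight} is a sequence $s=\{s_n\}_{n\in\N}$ of nonnegative reals with $s_0>0$ and $S_n=\sum_{k<n}s_k\to\infty$. We are concerned with
$$
A^s_n\phi(x)=\frac1{S_n}\sum_{k=0}^{n-1}s_k\phi(T^kx),\qquad
E^s_\phi(\alpha)=\{x\in X:A_n^s\phi(x)\to\alpha\}.
$$
These sets were studied by B\'ar\'any, Rams and Shi \cite{BRS} for \emph{decreasing} weights and real potentials on an aperiodic irreducible subshift of finite type $\SA$. They proved that $\htop(E^s_\phi(\alpha))=H_\phi(\alpha)$ \cite[Theorem 1.3]{BRS}. For $\alpha\in L(\phi)$ they also found a dichotomy \cite[Corollary 1.2, Theorem 1.4]{BRS}: $\hP(E^s_\phi(\alpha))$ equals $H_\phi(\alpha)$ if $S_n/(ns_n)$ is bounded, and $\htop(\SA)$ otherwise. Monotonicity is essential to their method, since it makes the weighted averages convex combinations of the ordinary ones.

Averages with bounded weights and the normalization $1/n$ were considered by Fan \cite{F} and in \cite{BRS2}. There the entropy spectrum is computed when a limiting pressure exists and is smooth, or when the weights are statistically regular, for instance typical for a quasi-Bernoulli measure. We assume no monotonicity, boundedness or regularity, and $S_n$ need not be comparable with $n$.

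\subsection{Main results}

We call a weight \emph{diffuse} if $s_n/S_n\to0$. Every bounded weight is diffuse. A real sequence $a=\{a_k\}$ is \emph{$s$-null} if $\sum_{k<n}s_ka_k=o(S_n)$, and a subset of $\N$ is $s$-null if its indicator is. We write $C_n(a)=\frac1n\sum_{k<n}a_k$ and $s(J)=\sum_{k\in J}s_k$.

For $\delta>0$ divide $\N$ into the \emph{windows} $I_j=\{k:e^{j\delta}\le S_{k+1}<e^{(j+1)\delta}\}$, $j\in\mathbb Z$. For a nonincreasing, finitely supported probability vector $q=\{q_k\}_{k\in\N}$ let
$$
\Delta_\delta(q)=\sum_j\min_{c\in\R}\sum_{k\in I_j}|q_k-cs_k|.
$$
Thus $\Delta_\delta(q)$ is small when $s$ is nearly proportional to $q$ on most windows that carry $q$. With $q$ running over all such vectors, define
$$
\underline\Delta(s)=\inf_{\delta>0}\liminf_{q_0\to0}\Delta_\delta(q),\qquad
\overline\Delta(s)=\inf_{\delta>0}\limsup_{q_0\to0}\Delta_\delta(q).
$$
These numbers have a Tauberian meaning.

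\begin{thm}\label{thm:average}
For every diffuse weight $s$,
$$
\underline\Delta(s)=\sup_a\liminf_{n\to\infty}C_n(a),\qquad
\overline\Delta(s)=\sup_a\limsup_{n\to\infty}C_n(a),
$$
where $a$ runs over the $s$-null sequences with values in $[-1,1]$.
\end{thm}

We say that $(X,T)$ has \emph{specification} if for each $\rho>0$ there is an integer $g(\rho)\ge1$ with the following property. Given points $x_1,\dots,x_l$ and finite intervals $J_1,\dots,J_l\subset\N$ with at least $g(\rho)$ integers between any two of them, some $y\in X$ satisfies $d(T^ky,T^kx_i)\le\rho$ for all $i$ and all $k\in J_i$. We then say that $y$ \emph{$\rho$-shadows} $x_i$ on $J_i$. From now on $\SA$ is any fixed aperiodic irreducible subshift of finite type on at least two symbols. It has specification.

Our first main result identifies all weights for which the spectrum is the unweighted one.

\begin{thm}\label{thm:classical}
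For a weight $s$ the following are equivalent.
\begin{enumerate}[{\bf (i)}]
\item $\htop(E^s_\phi(\alpha))=H_\phi(\alpha)$ for every system with specification, every potential $\phi$ and every $\alpha\in\BB$.
\item The same equality holds on $\SA$ for every locally constant real $\phi$ and every $\alpha\in L(\phi)$.
\item $s$ is diffuse and $\underline\Delta(s)=0$.
\end{enumerate}
The equivalence remains true with $\hP$ and $\overline\Delta$ in place of $\htop$ and $\underline\Delta$.
\end{thm}

The second identifies all weights for which the spectrum is constant.

\begin{thm}\label{thm:constant}
For a weight $s$ the following are equivalent.
\begin{enumerate}[{\bf (i)}]
\item $\hP(E^s_\phi(\alpha))=\htop(X)$ for every system with specification, every potential $\phi$ and every $\alpha\in L(\phi)$.
\item The same equality holds on $\SA$ for every locally constant real $\phi$ and every $\alpha\in L(\phi)$.
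\item $s$ is diffuse and some $s$-null subset of $\N$ has upper density one.
\end{enumerate}
The equivalence remains true with $\htop$ and ``density one'' in place of $\hP$ and ``upper density one''.
\end{thm}

In particular, the theorems of \cite{BRS} extend as follows.

\begin{cor}\label{cor:monotone}
Let $(X,T)$ have specification, let $\phi$ be a potential and let $s$ be a monotone diffuse weight. Then $\htop(E^s_\phi(\alpha))=H_\phi(\alpha)$ for all $\alpha$. For $\alpha\in L(\phi)$, the packing entropy of $E^s_\phi(\alpha)$ is $H_\phi(\alpha)$ if $S_n/(ns_n)$ is bounded, and $\htop(X)$ otherwise.
\end{cor}

For instance, take $s_n=1/(n+1)$ and the $\ell^1$-valued potential $(2^{-m}f_m)_m$, where $\{f_m\}$ is dense in the unit ball of $C(X)$. Then the logarithmically generic points of any invariant measure $\mu$ have topological entropy $h(\mu)$ and full packing entropy.

Without monotonicity both theorems of \cite{BRS} can fail. The weight
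$$
s_n=\frac{2+\sin(c\log(n+1))}{n+1}
$$
preserves the entropy spectrum of all potentials if and only if $|c|\le\sqrt3$ (Example \ref{ex:log}), and intermediate packing spectra occur (Example \ref{ex:set}).

Our last result gives both spectra for every diffuse weight. For a finite interval $J\subset\N$ let $d_J(x,y)=\max_{k\in J}d(T^kx,T^ky)$, and let $d_n=d_{[0,n)}$. For a Borel probability measure $\mu$, not necessarily invariant, let $H_\mu(n,r)$ be the infimum of the entropies $H_\mu(\xi)$ of finite Borel partitions $\xi$ into sets of $d_n$-diameter at most $r$. Put
$$
\underline h(\mu)=\sup_{r>0}\liminf_{n\to\infty}\frac{H_\mu(n,r)}n,\qquad
\overline h(\mu)=\sup_{r>0}\limsup_{n\to\infty}\frac{H_\mu(n,r)}n .
$$
Let $\mathcal M^s_\phi(\alpha)$ be the set of all such $\mu$ with $\int A_n^s\phi\,d\mu\to\alpha$.

A set is \emph{$(J,r)$-separated} if its points are at mutual $d_J$-distance at least $r$. For $t\in\BB^*$ define
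$$
v_J(x)=\sum_{k\in J}s_k\big(\phi(T^kx)-\alpha\big),\qquad
Z_r(J,t)=\sup_F\sum_{x\in F}e^{t(v_J(x))},
$$
where $F$ runs over the $(J,r)$-separated sets. A \emph{scheme} $\sch$ consists of consecutive nonempty intervals $J_i=[n_{i-1},n_i)$, $1\le i\le l$, with $n_0=0$, numbers $q_1\ge\dots\ge q_l>0$ with $\sum q_i|J_i|=1$, and functionals $\lambda_1,\dots,\lambda_l\in\BB^*$. We set $q_{l+1}=0$, $\lambda_{l+1}=0$ and
\begin{gather*}
\mesh\sch=\max_i\max\{q_i,\|\lambda_i\|\},\qquad
\var\sch=\sum_{i=1}^lS_{n_i}\|\lambda_i-\lambda_{i+1}\|,\\
P_r(\sch)=\sum_{i=1}^lq_i\log Z_r(J_i,\lambda_i/q_i).
\end{gather*}
Let $\mathcal S(M,\eta)$ be the set of schemes with $\var\sch\le M$ and $\mesh\sch\le\eta$. Let $\mathcal S_n(M,\eta)$ consist of those among them with $q_1=\dots=q_l=1/n$. Finally, put
\begin{align*}
\underline P_r(\alpha)&=\inf_{M>0}\,\sup_{\eta>0}\,\inf_{\sch\in\mathcal S(M,\eta)}P_r(\sch),\\
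\overline P_r(\alpha)&=\inf_{M>0}\,\sup_{\eta>0}\,\limsup_{n\to\infty}\inf_{\sch\in\mathcal S_n(M,\eta)}P_r(\sch).
\end{align*}
These quantities take the place of the Legendre transform of the pressure. The Lagrange multiplier is now allowed to change slowly with time.

\begin{thm}\label{thm:vp}
Let $(X,T)$ have specification, let $s$ be a diffuse weight, $\phi$ a potential and $\alpha\in\BB$. Then
$$
E^s_\phi(\alpha)\ne\emptyset\iff\mathcal M_\phi^s(\alpha)\ne\emptyset\iff\sup_{r>0}\underline P_r(\alpha)>-\infty,
$$
and in this case
\begin{align*}
\htop(E^s_\phi(\alpha))&=\sup\{\underline h(\mu):\mu\in\mathcal M^s_\phi(\alpha)\}=\sup_{r>0}\underline P_r(\alpha),\\
\hP(E^s_\phi(\alpha))&=\sup\{\overline h(\mu):\mu\in\mathcal M^s_\phi(\alpha)\}=\sup_{r>0}\overline P_r(\alpha).
\end{align*}
\end{thm}

By Lemma \ref{lem:test}, this theorem is false for every weight which is not diffuse. Non-invariant measures also appear in the variational principles of Feng and Huang \cite{FH}. Their measures are carried by the set in question, whereas ours only satisfy a linear condition in the mean.

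\section{Properties of weighted averages}

We use the minimax theorem in the following form \cite{KF}. If $\mathcal Z$ is compact and convex, $\mathcal Y$ is convex, and $f\colon\mathcal Z\times\mathcal Y\to\R$ is affine in each variable and continuous in the first, then $\max_{\mathcal Z}\inf_{\mathcal Y}f=\inf_{\mathcal Y}\max_{\mathcal Z}f$.

In the next two lemmas, $\ell_i\ge1$ and $w_i\ge0$ $(i\ge1)$ are given numbers with partial sums $n_j=\sum_{i\le j}\ell_i$ and $W_j=\sum_{i\le j}w_i$, where $0<W_j\to\infty$. For a sequence $z=\{(v_i,u_i)\}_{i\ge1}$ in $\BB\times\R$ put $V_j(z)=\sum_{i\le j}v_i$ and $U_j(z)=\sum_{i\le j}u_i$. We call $z$ \emph{balanced} if $\|V_j(z)\|=o(W_j)$. The first lemma turns approximately balanced sequences into balanced ones.

\begin{lem}\label{lem:patch}
Let $K_i\subset\BB\times\R$ be convex sets on which $\|v\|\le Cw_i$ and $|u|\le C\ell_i$. Call the elements of $\prod_iK_i$ paths, and let $D\in\R$.
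\begin{enumerate}[{\bf (a)}]
\item Suppose that for every $\eps>0$ some path has $\limsup\|V_j\|/W_j\le\eps$ and $\liminf U_j/n_j\ge D$. Then some balanced path has $\liminf U_j/n_j\ge D$.
\item Suppose that a balanced path exists. Suppose also that for every $\eps>0$ there is $N$ such that, for infinitely many $l$, some path has $U_l\ge Dn_l$ and $\|V_j\|\le\eps W_j$ for $N\le j\le l$. Then some balanced path has $\limsup U_j/n_j\ge D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $z^m$ be a path given for $\eps=1/m$. Put $y^m=\frac1m(z^1+\dots+z^m)$ and $\eps_m=\frac1m\sum_{k\le m}\frac1k$, so that $\eps_m\to0$. Choose $j_1<j_2<\cdots$ with $n_{j_{m+1}}\ge2n_{j_m}$, $W_{j_{m+1}}\ge2W_{j_m}$ and
$$
\|V_j(y^m)\|\le2\eps_mW_j,\qquad U_j(y^m)\ge(D-\eps_m)n_j\qquad(j\ge j_m).
$$
Let $z_i=y^1_i$ for $i\le j_1$ and $z_i=y_i^m$ for $j_m<i\le j_{m+1}$. For $j_m<j\le j_{m+1}$ we have
$$
V_j(z)-V_j(y^m)=\sum_{k=2}^m\big(V_{j_k}(y^{k-1})-V_{j_k}(y^k)\big).
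$$
Since $y^k-y^{k-1}=(z^k-y^{k-1})/k$, the norm of this sum is at most $2CW_j\sum_{k=2}^m2^{k-m}/k=o(W_j)$. In the same way $U_j(z)-U_j(y^m)=o(n_j)$. So $z$ is as required.

(b) Let $z^*$ be a balanced path. Choose inductively $j_1<l_1<j_2<l_2<\cdots$ and paths $z^m$ such that $n_{j_m}\le2^{-m}n_{l_m}$, $U_{l_m}(z^m)\ge Dn_{l_m}$ and
$$
\|V_j(z^*)\|,\ \|V_j(z^m)\|\le2^{-m}W_j\qquad(j_m\le j\le l_m).
$$
Let $z_i=z_i^m$ for $j_m<i\le l_m$, and $z_i=z^*_i$ for all other $i$. Then
$$
\|V_j(z)-V_j(z^*)\|\le4\sum_{m\ge1}2^{-m}W_{\min\{j,l_m\}},
$$
which is $o(W_j)$ by dominated convergence. Also $U_{l_m}(z)\ge Dn_{l_m}-2Cn_{j_m}$.
\end{proof}

The strong law of large numbers may fail for diffuse weights (see \cite{JOP}), so we need a deterministic substitute. Its proof is the linear dependence argument of I. B\'ar\'any and Grinberg \cite{BG}, run with a growing number of coordinates.

\begin{lem}\label{lem:round}
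Assume that $\ell_j=o(n_j)$ and $w_j=o(W_j)$. Let $K\subset\BB$ be compact and convex, and let $\Lambda_i\subset w_iK\times[-C\ell_i,C\ell_i]$ be finite sets. For every $z\in\prod_i\conv\Lambda_i$ there is $z'\in\prod_i\Lambda_i$ with
$$
\|V_j(z')-V_j(z)\|=o(W_j),\qquad U_j(z')-U_j(z)=o(n_j).
$$
\end{lem}

\begin{proof}
Take $f_1,f_2,\ldots\in\BB^*$ separating the points of the closed span of $K$, which is separable. Let the positive integers $D_j$ be nondecreasing and tend to infinity so slowly that $D_j\max_{i\le j}w_i=o(W_j)$ and $D_j\max_{i\le j}\ell_i=o(n_j)$.

Write $z_i$ as the barycentre of a probability vector $p_i^0$ on $\Lambda_i$. We define arrays $p^j=(p_i^j)_{i\ge1}$ inductively, with $p^j_i=p_i^0$ for $i>j$, and denote their sequences of barycentres by $z^j$. Consider the tuples of probability vectors $(p_1,\dots,p_j)$ such that $\operatorname{supp}p_i\subset\operatorname{supp}p_i^{j-1}$ and such that the $D_j+1$ numbers $U_j,f_1(V_j),\dots,f_{D_j}(V_j)$, computed from their barycentres, are the same as for $z^{j-1}$. These tuples form a nonempty polytope. Let $(p_1^j,\dots,p^j_j)$ be one of its vertices.

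At most $D_j+1$ of the vectors $p_1^j,\dots,p_j^j$ are not point masses. Otherwise there would be $D_j+2$ independent two-sided perturbations within the supports. A nontrivial combination of them would preserve the $D_j+1$ numbers, which is impossible at a vertex.

The supports of $p_i^j$ decrease with $j$. Choose $z_i'$ in their intersection. Then $z'_i\ne z_i^j$ for at most $D_j+1$ indices $i\le j$, so
$$
\|V_j(z')-V_j(z^j)\|=o(W_j),\qquad U_j(z')-U_j(z^j)=o(n_j).
$$
By construction $U_j(z^j)=U_j(z)$, and $f_m(V_j(z^j)-V_j(z))$ does not depend on $j$ once $D_j\ge m$. Hence every $f_m$ tends to zero on the vectors $(V_j(z')-V_j(z))/W_j$. These vectors lie in the compact set $K-K$, so they tend to zero in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average}]
For $q$ as in the definition of $\Delta_\delta$, the numbers $p_n=n(q_{n-1}-q_n)$, $n\ge1$, form a probability vector, and
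\begin{equation}\label{eq:mix}
\sum_kq_ka_k=\sum_np_nC_n(a),\qquad\sum_{n<R}p_n\le Rq_0 .
\end{equation}
So for bounded $a$ the lower and upper limits of $\sum q_ka_k$ as $q_0\to0$ are those of $C_n(a)$. Fix $\delta$ and write $I_j=[k_j,k_{j+1})$. Since $s$ is diffuse, $S_{k_j}e^{-j\delta}\to1$ as $j\to\infty$.

Let $a$ be $s$-null with $|a_k|\le1$. Then $|\sum_{k\in I_j}s_ka_k|\le\eps_js(I_j)$, where $\eps_j\le1$ and $\eps_j\to0$. Comparison with $c=0$ shows that a minimizer $c_j$ in $\Delta_\delta(q)$ satisfies $|c_j|s(I_j)\le2\sum_{k\in I_j}q_k$. Therefore
$$
\sum_kq_ka_k\le\Delta_\delta(q)+2\sum_j\eps_j\sum_{k\in I_j}q_k=\Delta_\delta(q)+o(1)\quad\text{as }q_0\to0 .
$$
This gives $\liminf C_n(a)\le\underline\Delta(s)$ and $\limsup C_n(a)\le\overline\Delta(s)$.

For the converse, let $\mathcal A_\delta$ be the compact convex set of all $a\in[-1,1]^\N$ with $\sum_{k\in I_j}s_ka_k=0$ for every $j$. Duality between $\ell^1$ and $\ell^\infty$ on each window gives
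$$
\Delta_\delta(q)=\max_{a\in\mathcal A_\delta}\sum_kq_ka_k .
$$
If $a\in\mathcal A_\delta$ and $k_j<n\le k_{j+1}$, then $|\sum_{k<n}s_ka_k|\le S_n-S_{k_j}$. As $1-e^{-\delta}<\delta$, this is at most $\delta S_n$ for all $n$ beyond a threshold independent of $a$. We apply Lemma \ref{lem:patch} with $\ell_i=1$, $w_i=s_{i-1}$ and $K_i=\{(s_{i-1}u,u):|u|\le1\}$. The balanced paths correspond to the $s$-null sequences in $[-1,1]^\N$.

Let $D<\underline\Delta(s)$. For each $\delta$ there is $R$ such that $\Delta_\delta(q)>D$ for all convex combinations $q$ of the uniform vectors on $[0,n)$, $n\ge R$. By the minimax theorem, some $a\in\mathcal A_\delta$ has $C_n(a)\ge D$ for all $n\ge R$. Lemma \ref{lem:patch}(a) now gives an $s$-null $a$ with $\liminf C_n(a)\ge D$.

Let $D<\overline\Delta(s)$. By \eqref{eq:mix}, for each $\delta$ there are infinitely many $n$ such that $C_n(a)\ge D$ for some $a\in\mathcal A_\delta$. The zero path is balanced, so Lemma \ref{lem:patch}(b) gives an $s$-null $a$ with $\limsup C_n(a)\ge D$.
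\end{proof}

\section{Variational principle}

\subsection{Entropies}
For nonempty $Y\subset X$, let $h(Y,r)$ be the infimum of those $D\ge0$ with the following property: for every $R$, the set $Y$ has countable covers by sets $Y_i$ of $d_{m_i}$-diameter at most $r$, with $m_i\ge R$ and $\sum_ie^{-Dm_i}$ arbitrarily small. The quantity $h(\cdot,r)$ is countably stable. Let $\capa(Y,r)$ be the upper exponential growth rate of the largest cardinality of a $([0,n),r)$-separated subset of $Y$. We use the entropies of \cite{Bo} and \cite{FH} in the standard equivalent forms
$$
\htop(Y)=\sup_{r>0}h(Y,r),\qquad
\hP(Y)=\sup_{r>0}\,\inf\Big\{\sup_i\capa(Y_i,r):Y\subset\bigcup_{i=1}^\infty Y_i\Big\}.
$$

Let $\mathcal V(x)$ be the set of weak$^*$ limit points of $\mathcal E_n(x)=\frac1n\sum_{k<n}\delta_{T^kx}$. The next two lemmas are known (compare \cite{PS,ZCC,W}) and hold without specification.

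\begin{lem}\label{lem:bowen}
{\bf (a)} For $D\ge0$, the set of $x$ such that $h(\nu)\le D$ for some $\nu\in\mathcal V(x)$ has topological entropy at most $D$.

{\bf (b)} If $\mathcal C$ is a compact convex set of invariant measures, then $\hP(\{x:\mathcal V(x)\subset\mathcal C\})\le\sup_{\nu\in\mathcal C}h(\nu)$.
\end{lem}

\begin{proof}
Part (a) is \cite[Theorem 2]{Bo}. In (b) we may assume that the set is nonempty. Fix $r$, and closed convex neighbourhoods $\mathcal O_m$ decreasing to $\mathcal C$. Let $c_m$ be the upper exponential growth rate of the largest $([0,n),r)$-separated subsets of $\{x:\mathcal E_n(x)\in\mathcal O_m\}$. For each $m$ our set is covered by the sets $\{x:\mathcal E_n(x)\in\mathcal O_m\text{ for all }n\ge N\}$, $N\ge1$, whose capacities at scale $r$ are at most $c_m$.

Choose $n_m\to\infty$ and such separated sets $F_m$ with $\log\#F_m\ge n_m(c_m-1/m)$. Any limit point $\nu$ of $\frac1{\#F_m}\sum_{x\in F_m}\mathcal E_{n_m}(x)$ lies in $\mathcal C$. Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{W} gives $h(\nu)\ge\inf_mc_m$.
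\end{proof}

\begin{lem}\label{lem:fano}
Let $\mu$ be invariant and $D<h(\mu)$. There is $r>0$ such that $H_\mu(\xi)\ge D|J|$ for every finite interval $J$ and every finite Borel partition $\xi$ into sets of $d_J$-diameter at most $r$. In particular $\underline h(\mu)\ge h(\mu)$.
\end{lem}

\begin{proof}
Take a finite Borel partition $\zeta$ and $0<\eps<1/2$ such that $h(\mu,\zeta)-\gamma>D$, where $\gamma=-\eps\log\eps-(1-\eps)\log(1-\eps)+\eps\log\#\zeta$. Choose compact subsets of the atoms of $\zeta$ of total measure at least $1-\eps$, and let $r$ be smaller than their mutual distances. For $k\in J$, the image under $T^k$ of an atom of $\xi$ meets at most one of these compact sets. So $\xi$ determines $T^{-k}\zeta$ with error probability at most $\eps$, and $H_\mu(T^{-k}\zeta\mid\xi)\le\gamma$ by Fano's inequality. Hence $H_\mu(\xi)\ge H_\mu(\bigvee_{k\in J}T^{-k}\zeta)-\gamma|J|\ge D|J|$.
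\end{proof}

\subsection{Upper bounds}
For the rest of the section fix $s,\phi,\alpha$ as in Theorem \ref{thm:vp}, and fix $r>0$. Write $E=E^s_\phi(\alpha)$ and $C=\max\|\phi-\alpha\|$. Fix also a Borel partition $\mathcal P$ of $X$ into $\kappa$ sets of diameter less than $r$. Every $(J,r)$-separated set has at most $\kappa^{|J|}$ points.

To a scheme we attach $p_j=n_j(q_j-q_{j+1})$ and $t_j=S_{n_j}(\lambda_j-\lambda_{j+1})$. Then $p$ is a probability vector and $\sum\|t_j\|=\var\sch$. For any $u_i\in\R$ and $v_i\in\BB$, summation by parts gives
\begin{equation}\label{eq:parts}
\sum_iq_iu_i=\sum_jp_j\frac{u_1+\dots+u_j}{n_j},\qquad
\sum_i\lambda_i(v_i)=\sum_j\frac{t_j(v_1+\dots+v_j)}{S_{n_j}}.
\end{equation}
A scheme of small mesh nearly ignores the initial times. Indeed, for every positive integer $R$,
\begin{equation}\label{eq:initial}
\sum_{n_j<R}p_j\le R\mesh\sch,\qquad\sum_{n_j<R}\|t_j\|\le2RS_R\mesh\sch .
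\end{equation}

\begin{lem}\label{lem:greedy}
For all $J$ and $t$ there is a finite Borel partition $\xi$ of $X$ into sets of $d_J$-diameter at most $2r$ such that $\sum_{Y\in\xi}\sup_Ye^{t(v_J)}\le Z_r(J,t)$.
\end{lem}

\begin{proof}
Choose a point maximizing $t(v_J)$ and remove the open $d_J$-ball of radius $r$ around it. Repeat this in the remaining compact set. The chosen points are $(J,r)$-separated, so the process stops. The removed pieces form $\xi$.
\end{proof}

Given a scheme, let $\xi_i$ denote this partition for $J=J_i$ and $t=\lambda_i/q_i$. The atoms of $\xi_1\vee\dots\vee\xi_j$ have $d_{n_j}$-diameter at most $2r$.

\begin{lem}\label{lem:gibbs}
For every $\mu\in\mathcal M^s_\phi(\alpha)$,
$$
\underline P_r(\alpha)\ge\liminf_{n\to\infty}\frac{H_\mu(n,2r)}n,\qquad
\overline P_r(\alpha)\ge\limsup_{n\to\infty}\frac{H_\mu(n,2r)}n .
$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:greedy} and Jensen's inequality,
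$$
q_i\log Z_r(J_i,\lambda_i/q_i)\ge q_iH_\mu(\xi_i)+\int\lambda_i(v_{J_i})\,d\mu .
$$
We sum over $i$ and use \eqref{eq:parts} and the subadditivity of entropy. This gives
$$
P_r(\sch)\ge\sum_jp_j\frac{H_\mu(n_j,2r)}{n_j}-\sum_j\|t_j\|\,\Big\|\int A^s_{n_j}\phi\,d\mu-\alpha\Big\| .
$$
By \eqref{eq:initial}, the last sum tends to zero with the mesh, uniformly over schemes with $\var\sch\le M$. The first sum is at least $(1-R\mesh\sch)\inf_{n\ge R}H_\mu(n,2r)/n$ for every $R$, and it equals $H_\mu(n,2r)/n$ for $\sch\in\mathcal S_n(M,\eta)$.
\end{proof}

If $x\in E$, then $\delta_x\in\mathcal M^s_\phi(\alpha)$. So $\underline P_r(\alpha)$ and $\overline P_r(\alpha)$ are nonnegative when $E\ne\emptyset$. The next proof finds a good scale for each point by averaging over scales, in the spirit of McMullen \cite{M}.

\begin{lem}\label{lem:upper}
If $E\ne\emptyset$, then $h(E,2r)\le\underline P_r(\alpha)$. Moreover, for each $D'>\overline P_r(\alpha)$ the set $E$ is covered by countably many sets $Y$ with $\capa(Y,3r)\le D'$.
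\end{lem}

\begin{proof}
Fix $D,\gamma,M>0$. The set $E$ is contained in the union of the sets
$$
E_N=\{x:\|A_n^s\phi(x)-\alpha\|\le\gamma/(2M)\text{ for all }n\ge N\}.
$$
Fix $N$, let $2NS_NC\eta\le\gamma/2$, and suppose that $\sch\in\mathcal S(M,\eta)$ has $P_r(\sch)<D$. Let $f_i$ be the function equal to
$$
\log Z_r(J_i,\lambda_i/q_i)-\sup_Y\lambda_i(v_{J_i})/q_i
$$
on each $Y\in\xi_i$. Then $\sum_{Y\in\xi_i}e^{-f_i(Y)}\le1$. Hence $f_i\ge0$, and for every $b$ the set $\{f_1+\dots+f_j\le b\}$ consists of at most $e^b$ atoms of $\xi_1\vee\dots\vee\xi_j$. For $x\in E_N$, \eqref{eq:parts} and \eqref{eq:initial} give
\begin{equation}\label{eq:info}
\sum_jp_j\frac{f_1(x)+\dots+f_j(x)}{n_j}\le P_r(\sch)-\sum_i\lambda_i(v_{J_i}(x))\le D+\gamma .
\end{equation}

Let $D>\underline P_r(\alpha)$. For a suitable $M$ such schemes exist for every $\eta$. Given $R$, take $\eta$ so small that also $(1-R\eta)(D+2\gamma)>D+\gamma$. By \eqref{eq:info} and \eqref{eq:initial}, each $x\in E_N$ has an index $j$ with $n_j\ge R$ and $f_1(x)+\dots+f_j(x)\le(D+2\gamma)n_j$. So $E_N$ has a cover which, for each $n\ge R$, uses at most $e^{(D+2\gamma)n}$ sets of $d_n$-diameter at most $2r$. Its sum with exponent $D+3\gamma$ is at most $\sum_{n\ge R}e^{-\gamma n}$. Thus $h(E_N,2r)\le D+3\gamma$ for every $N$, and the first claim follows.

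Let $D>\overline P_r(\alpha)$. For a suitable $M$ and every $\eta$, such schemes exist in $\mathcal S_n(M,\eta)$ for all large $n$. For them $p_l=1$ and $n_l=n$. By \eqref{eq:info}, $E_N$ is covered by at most $e^{(D+\gamma)n}$ sets of $d_n$-diameter at most $2r$. Hence $\capa(E_N,3r)\le D+\gamma$.
\end{proof}

\subsection{Lower bounds}
We construct a Moran subset of $E$, as in \cite{TV,FLP}. Two things are different here. The gaps required by specification must be placed where the weight is small, and the orbit pieces are selected by duality instead of by an invariant measure.

Let $K$ be the closed convex hull of $\phi(X)-\alpha$. It is compact, so for each $m\ge1$ it is covered by finitely many, say $\kappa_m$, sets of diameter at most $1/m$. Put $\rho_m=2^{-m}r/4$ and $g_m=g(\rho_m)$.

\begin{lem}\label{lem:cut}
There are a partition of $\N$ into intervals $J_i=[n_{i-1},n_i)$, $i\ge1$, and a nondecreasing sequence $m(i)\to\infty$ with $m(1)=1$, such that $|J_i|>g_{m(i)}$ and the following holds. If $G_i$ consists of the first $g_{m(i)}$ elements of $J_i$ and $W_j=S_{n_j}$, then $n_{j+1}/n_j\to1$, $W_{j+1}/W_j\to1$ and
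$$
\sum_{i\le j}\big(|G_i|+\log\kappa_{m(i)}\big)=o(n_j),\qquad\sum_{i\le j}s(G_i)=o(W_j).
$$
\end{lem}

\begin{proof}
Let $L_m=(m+1)g_m\lceil1+\log\kappa_m\rceil$. Since $s$ is diffuse, there are integers $0=R_1<R_2<\cdots$ such that $L_m\le a/m$ and $s([a,a+L_m))\le S_a/m$ whenever $m\ge2$ and $a\ge R_m$. Divide $\N$ into consecutive blocks $B_1,B_2,\dots$ as follows. If $B_i$ starts at $a$, it has length $L_{m(i)}$, where $m(i)=\max\{m:R_m\le a\}$.

Split $B_i$ into intervals of length $g_{m(i)}$. There are at least $m(i)+1$ of them. Let $G_1$ be the first interval of $B_1$. For $i\ge2$, let $G_i$ have the least weight among the intervals of $B_i$ other than the last. Then $s(G_i)\le s(B_i)/m(i)$, and both $|G_i|$ and $\log\kappa_{m(i)}$ are at most $|B_i|/m(i)$. Put $n_{i-1}=\min G_i$. The estimates of the two sums follow from $B_1\cup\dots\cup B_j\subset[0,n_j)$, and the two limits from $J_i\subset B_i\cup B_{i+1}$.
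\end{proof}

Fix these intervals, and use the notation of Section 2 with $\ell_i=|J_i|$ and $w_i=s(J_i)$. Since $v_{J_i}(X)\subset w_iK$, we can divide $X$ into at most $\kappa_{m(i)}$ nonempty \emph{classes}, on each of which $v_{J_i}$ varies by at most $w_i/m(i)$. To a class we assign a pair $(v,u)$. Here $v$ is one of the values of $v_{J_i}$ on the class, and $e^u$ is the largest cardinality of a $(J_i,r)$-separated subset of the class. Let $\Lambda_i\subset w_iK\times[0,\ell_i\log\kappa]$ be the set of these pairs, and let $K_i=\conv\Lambda_i$. Splitting a separated set into classes shows that, for $q>0$ and $\lambda\in\BB^*$,
\begin{equation}\label{eq:types}
q\log Z_r(J_i,\lambda/q)\le\max_{(v,u)\in K_i}\big(qu+\lambda(v)\big)+q\log\kappa_{m(i)}+\frac{\|\lambda\|w_i}{m(i)} .
\end{equation}

\begin{lem}\label{lem:dual}
{\bf (a)} If $D<\underline P_r(\alpha)$, then some balanced path has $\liminf U_j/n_j\ge D$.

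{\bf (b)} If $\underline P_r(\alpha)>-\infty$ and $D<\overline P_r(\alpha)$, then some balanced path has $\limsup U_j/n_j\ge D$.
\end{lem}

\begin{proof}
The numbers
$$
\theta_N=\sup_{j\ge N}\Big(\frac1{n_j}\sum_{i\le j}\log\kappa_{m(i)}+\frac1{W_j}\sum_{i\le j}\frac{w_i}{m(i)}+\frac{\ell_{j+1}}{n_j}\log\kappa\Big)
$$
tend to zero.

(a) Take $D<D'<\underline P_r(\alpha)$ and any $M>0$. There is $\eta$ such that $P_r>D'$ on $\mathcal S(M,\eta)$. Choose $N$ with
\begin{equation}\label{eq:N}
1/n_N\le\eta,\qquad M/W_N\le\eta,\qquad(2+M)\theta_N\le D'-D .
\end{equation}
Let $l\ge N$. Let $(p_j)_{N\le j\le l}$ be a strictly positive probability vector, and let $(t_j)_{N\le j\le l}$ be functionals with $\sum\|t_j\|\le M$. Put $p_j=0$ and $t_j=0$ for $j<N$. The intervals $J_1,\dots,J_l$, together with
$$
q_i=\sum_{j=i}^l\frac{p_j}{n_j},\qquad\lambda_i=\sum_{j=i}^l\frac{t_j}{W_j},
$$
form a scheme $\sch\in\mathcal S(M,\eta)$. Summing \eqref{eq:types} and using \eqref{eq:parts}, we obtain
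$$
\max_{z\in K_1\times\dots\times K_l}\sum_j\Big(p_j\frac{U_j(z)}{n_j}+\frac{t_j(V_j(z))}{W_j}\Big)\ge P_r(\sch)-(1+M)\theta_N\ge D .
$$
By the minimax theorem a single $z$ makes the sum at least $D$ for all $(p,t)$. Taking the infimum over $(p,t)$ gives
$$
\min_{N\le j\le l}\frac{U_j(z)}{n_j}-M\max_{N\le j\le l}\frac{\|V_j(z)\|}{W_j}\ge D .
$$
Since $U_j\le n_j\log\kappa$, it follows that $U_j\ge Dn_j$ and $\|V_j\|\le W_j(\log\kappa-D)/M$ for $N\le j\le l$. By compactness of $\prod K_i$, some path satisfies these inequalities for all $j\ge N$. As $M$ was arbitrary, Lemma \ref{lem:patch}(a) applies.

(b) Take $D<D'<\overline P_r(\alpha)$ and $M>0$. There is $\eta$ such that $P_r>D'$ on $\mathcal S_n(M,\eta)$ for infinitely many $n$. Choose $N$ as in \eqref{eq:N}, and such an $n$ with $n_l<n\le n_{l+1}$ and $l\ge N$. Given $(t_j)$ as before, use the intervals $J_1,\dots,J_l,[n_l,n)$, the numbers $q_i=1/n$, the above $\lambda_1,\dots,\lambda_l$, and the zero functional on the last interval. This scheme lies in $\mathcal S_n(M,\eta)$, and its last interval contributes at most $\theta_N$ to $P_r$. Hence
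$$
\max_z\Big(\frac{U_l(z)}n+\sum_j\frac{t_j(V_j(z))}{W_j}\Big)\ge D'-(2+M)\theta_N\ge D .
$$
The minimax theorem gives a path with $U_l/n_l\ge U_l/n\ge D$ and $\|V_j\|\le W_j(\log\kappa-D)/M$ for $N\le j\le l$. A balanced path exists by (a), so Lemma \ref{lem:patch}(b) applies.
\end{proof}

\begin{lem}\label{lem:moran}
Let $z$ be a balanced path. Then $E\neq\emptyset$, and there is $\mu\in\mathcal M^s_\phi(\alpha)$ with
\begin{align*}
\min\{\htop(E),\underline h(\mu)\}&\ge\liminf_{j\to\infty}U_j(z)/n_j,\\
\min\{\hP(E),\overline h(\mu)\}&\ge\limsup_{j\to\infty}U_j(z)/n_j .
\end{align*}
\end{lem}

\begin{proof}
By Lemma \ref{lem:round} we may assume that $z_i=(v_i,u_i)\in\Lambda_i$ for all $i$. Take a $(J_i,r)$-separated set of $e^{u_i}$ points in the corresponding class. It has a subset $F_i$ of at least $\kappa^{-|G_i|}e^{u_i}$ points which visit the same atoms of $\mathcal P$ at the times in $G_i$. The set $F_i$ is $(J_i',r)$-separated, where $J_i'=J_i\setminus G_i$. By Lemma \ref{lem:cut}, the numbers $Q_j=\prod_{i\le j}\#F_i$ satisfy $\log Q_j=U_j+o(n_j)$.

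For $\omega=(x_i)\in\Omega=\prod F_i$ we choose inductively points $y_m$, depending only on those $x_i$ with $m(i)\le m$. The point $y_m$ is to $\rho_m$-shadow $y_{m-1}$ on $\bigcup_{m(i)<m}J_i$ (if $m\ge2$), and to $\rho_m$-shadow $x_i$ on $J'_i$ for all $i$ with $m(i)=m$. This is possible because the gaps between these intervals have length $g_m$. The points $y_m$ converge uniformly in $\omega$. Their limit is a continuous map $y\colon\Omega\to X$, and
\begin{equation}\label{eq:shadow}
d_{J_i'}(y(\omega),x_i)\le2\rho_{m(i)}\le r/4\qquad(i\ge1).
\end{equation}
If $\operatorname{osc}$ denotes the modulus of continuity of $\phi$, then
$$
\|v_{J_i}(y(\omega))-v_i\|\le w_i\big(1/m(i)+\operatorname{osc}(2\rho_{m(i)})\big)+2Cs(G_i).
$$
Summing over $i\le j$ gives $A^s_{n_j}\phi(y(\omega))\to\alpha$. Since $W_{j+1}/W_j\to1$, we conclude that $y(\Omega)\subset E$.

Let $\mu$ be the image under $y$ of the uniform product measure on $\Omega$. By bounded convergence, $\mu\in\mathcal M^s_\phi(\alpha)$. If $\omega$ and $\omega'$ differ in one of the first $j$ coordinates, then $d_{n_j}(y(\omega),y(\omega'))\ge r/2$ by \eqref{eq:shadow}. So for $n\ge n_j$ every set of $d_n$-diameter at most $r/3$ has outer $\mu$-measure at most $1/Q_j$, and $H_\mu(n,r/3)\ge\log Q_j$. As $n_{j+1}/n_j\to1$, this proves the bounds for $\underline h(\mu)$ and $\overline h(\mu)$. By the mass distribution principle it also proves the bound for $\htop(E)$.

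Finally, every countable cover of $E$ has a member $Y$ such that $y^{-1}(Y)$ has outer measure $c>0$. Then $y^{-1}(Y)$ meets at least $cQ_j$ cylinders of length $j$, for every $j$. Hence $\capa(Y,r/2)\ge\limsup U_j/n_j$, which proves the bound for $\hP(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vp}]
If $E\ne\emptyset$, then $\mathcal M^s_\phi(\alpha)\ne\emptyset$. The latter implies $\underline P_r(\alpha)\ge0$ for all $r$, by Lemma \ref{lem:gibbs}. If $\underline P_r(\alpha)>-\infty$ for some $r$, then $E\ne\emptyset$ by Lemmas \ref{lem:dual} and \ref{lem:moran}. In each of the two formulas, Lemmas \ref{lem:upper} and \ref{lem:gibbs} show that the first two quantities are at most the third. Lemmas \ref{lem:dual} and \ref{lem:moran} give the opposite inequalities.
\end{proof}

\section{Unweighted and constant spectra}

An invariant measure with $\int\phi\,d\mu=\alpha$ belongs to $\mathcal M^s_\phi(\alpha)$. So Theorem \ref{thm:vp} and Lemma \ref{lem:fano} show that, under specification and for every diffuse weight,
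\begin{equation}\label{eq:always}
\hP(E_\phi^s(\alpha))\ge\htop(E^s_\phi(\alpha))\ge H_\phi(\alpha).
\end{equation}
The next lemma provides one potential on $\SA$ which tests all weights at once. Let $\nu$ be the Parry measure, that is, the unique invariant measure of entropy $h=\htop(\SA)$. It is a fully supported, nonatomic, one-step Markov measure. On a subshift, $\underline h(\mu)$ and $\overline h(\mu)$ are the lower and upper limits of $\frac1nH_\mu(\mathcal C_n)$, where $\mathcal C_n$ is the partition into cylinders of length $n$.

\begin{lem}\label{lem:test}
There is a locally constant $\psi\colon\SA\to\R$ such that $0$ is an interior point of $L(\psi)$ and, for every weight $s$, the following hold for all sufficiently small $\alpha\ne0$.
\begin{enumerate}[{\bf (a)}]
\item If $s$ is not diffuse, then $E^s_\psi(\alpha)=\emptyset$.
\item If $s$ is diffuse and $\underline\Delta(s)>0$, then $\htop(E^s_\psi(\alpha))>H_\psi(\alpha)$.
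\item If $s$ is diffuse and $\overline\Delta(s)>0$, then $\hP(E^s_\psi(\alpha))>H_\psi(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mathbf A$ is not a permutation matrix, some symbol has two predecessors $i\ne i'$ and some symbol has two successors $j\ne j'$. Let $w$ be an admissible word starting with the first of these symbols and ending with the second, and put $m=|w|+1\ge2$. We define $\psi$ on the cylinders $[e]$ of length $m+1$ by
$$
\psi(e)=\begin{cases}
1/\nu[e]&\text{if }e=iwj\text{ or }e=i'wj',\\
-1/\nu[e]&\text{if }e=iwj'\text{ or }e=i'wj,\\
0&\text{otherwise.}
\end{cases}
$$
For every admissible word $u$ of length $m$,
\begin{equation}\label{eq:marg}
\int_{[u]}\psi\,d\nu=\int_{\sigma^{-1}[u]}\psi\,d\nu=0,
\end{equation}
where $\sigma$ is the shift. By the first equality and the Markov property, the functions $\psi\circ\sigma^k$ are martingale differences. So the asymptotic variance of $\psi$ is $V=\int\psi^2d\nu>0$. The pressure of $b\psi$ is analytic in $b$, and its first two derivatives at $0$ are the mean and the asymptotic variance of $\psi$ \cite[Chapter 4]{PP}. It therefore equals $h+b^2V/2+O(|b|^3)$, and the variational principle for pressure gives
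\begin{equation}\label{eq:quad}
H_\psi(bV)\le h-b^2V/2+O(|b|^3).
\end{equation}

Given uniformly small reals $b_k$, define a measure $\mu$ as follows. The first $m$ symbols have the same law as under $\nu$. Given $x_0,\dots,x_{k+m-1}$, the word $u=x_k\dots x_{k+m-1}$ is extended by one symbol to $e$ with probability $\nu[e](1+b_k\psi(e))/\nu[u]$. By \eqref{eq:marg} these probabilities sum to one, and inductively every block of length $m$ has the same law as under $\nu$. Hence $\int\psi\circ\sigma^kd\mu=b_kV$. Constant sequences $b_k$ give invariant measures, so $0$ is interior to $L(\psi)$.

The conditional entropy of $x_{k+m}$ given the previous symbols is
$$
-\sum_e\nu[e](1+b_k\psi(e))\Big(\log\frac{\nu[e]}{\nu[u]}+\log(1+b_k\psi(e))\Big),
$$
where $u$ is the prefix of $e$ of length $m$. The ratio $\nu[e]/\nu[u]$ depends only on the last two symbols of $e$. By \eqref{eq:marg}, the terms with the first logarithm therefore add up to $h$. Expanding the second logarithm, we get
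\begin{equation}\label{eq:markov}
\frac{H_\mu(\mathcal C_n)}n=h-\frac V{2n}\sum_{k<n}b_k^2+O\big(\sup_k|b_k|^3\big)+O(1/n).
\end{equation}

In case (b), Theorem \ref{thm:average} gives an $s$-null $a\in[-1,1]^\N$ with $c=\liminf C_n(a)>0$. Take $b_k=b(1-ca_k)$. Then $\mu\in\mathcal M^s_\psi(bV)$ and
$$
\frac1n\sum_{k<n}b_k^2\le b^2\big(1-2cC_n(a)+c^2\big).
$$
By Theorem \ref{thm:vp} and \eqref{eq:markov},
$$
\htop(E_\psi^s(bV))\ge h-(1-c^2)b^2V/2-O(|b|^3).
$$
For small $b\ne0$ this exceeds the right side of \eqref{eq:quad}. Case (c) is the same, with $c=\limsup C_n(a)$ and $\overline h(\mu)$.

For (a), let $x\in E^s_\psi(\alpha)$. Then $s_n(\psi(\sigma^nx)-\alpha)=o(S_{n+1})$, while $s_n/S_{n+1}$ does not tend to zero. So $\alpha$ is one of the finitely many values of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
In both versions, (i)$\Rightarrow$(ii) is trivial and (ii)$\Rightarrow$(iii) follows from Lemma \ref{lem:test}. Assume (iii). By \eqref{eq:always} only the upper bound is needed. Let $x\in E^s_\phi(\alpha)$. For each $t\in\BB^*$ the sequence $a_k=t(\phi(T^kx)-\alpha)$ is bounded and $s$-null.

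If $\overline\Delta(s)=0$, Theorem \ref{thm:average}, applied to multiples of $\pm a$, gives $C_n(a)\to0$. So every measure in $\mathcal V(x)$ integrates $\phi$ to $\alpha$, and Lemma \ref{lem:bowen}(b) gives the result.

If $\underline\Delta(s)=0$, then $\liminf C_n(a)\le0$. So for each $t$ some $\theta\in\mathcal V(x)$ has $t(\int\phi\,d\theta)\le t(\alpha)$. The barycentres $\mu=\int\theta\,d\tau(\theta)$ of probability measures $\tau$ on $\mathcal V(x)$ form a compact convex set of invariant measures. (For logarithmic averages these barycentres appear in \cite{GKL}.) By the Hahn--Banach theorem one of them satisfies $\int\phi\,d\mu=\alpha$. In particular $\alpha\in L(\phi)$.

Concavity of Shannon entropy gives $h(\mu,\zeta)\ge\int h(\theta,\zeta)\,d\tau(\theta)$ for every finite Borel partition $\zeta$. Along refining partitions with diameters tending to zero, monotone convergence yields
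$$
\int h(\theta)\,d\tau(\theta)\le h(\mu)\le H_\phi(\alpha).
$$
Thus $h(\theta)\le H_\phi(\alpha)$ for some $\theta\in\mathcal V(x)$, and Lemma \ref{lem:bowen}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
We treat the two versions together. The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). The weight is diffuse by Lemma \ref{lem:test}(a). For $m\ge1$ take a clopen set $O\subset\SA$ which contains a periodic orbit and has $\nu(O)<1/m$. Let $\phi=1-\mathbf 1_O$, so that $0\in L(\phi)$. For every $x\in E^s_\phi(0)$ the set $\Gamma(x)=\{k:\sigma^kx\notin O\}$ is $s$-null.

The invariant measures with $\mu(O)\ge1/m$ form a compact convex set $\mathcal C$ which does not contain $\nu$. Entropy is upper semicontinuous on $\SA$, so its supremum over $\mathcal C$ is less than $h$. If $\hP(E^s_\phi(0))=h$, then by Lemma \ref{lem:bowen}(b) some $x\in E^s_\phi(0)$ has $\mathcal V(x)\not\subset\mathcal C$. The set $\Gamma_m=\Gamma(x)$ then has upper density at least $1-1/m$. If $\htop(E^s_\phi(0))=h$, then by Lemma \ref{lem:bowen}(a) some $x\in E^s_\phi(0)$ has $\mathcal V(x)\cap\mathcal C=\emptyset$, and $\Gamma_m=\Gamma(x)$ has lower density at least $1-1/m$.

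After deleting a finite part of $\Gamma_m$ we have $s(\Gamma_m\cap[0,n))\le2^{-m}S_n$ for all $n$. Then $\bigcup_m\Gamma_m$ is $s$-null by dominated convergence, and it has the required density.

(iii)$\Rightarrow$(i). Let $\Gamma$ be the given $s$-null set and let $\alpha\in L(\phi)$. By \eqref{eq:always} there is $x^*\in E^s_\phi(\alpha)$. As in \cite[Section 4]{BRS}, we change the orbit of $x^*$ at times in $\Gamma$. We may assume that $\htop(X)>0$. Let $0<D<\htop(X)$. By the variational principle, Lemma \ref{lem:fano} and Lemma \ref{lem:greedy} with $t=0$, there is $r>0$ such that every finite interval $I$ admits an $(I,2r)$-separated set of at least $e^{D|I|}$ points.

Given $\eps>0$, choose $\rho\le r/2$ with $\operatorname{osc}(\rho)\le\eps$, and let $g=g(\rho)$. Put
$$
\Gamma'=\{k\ge g:[k-g,k+g]\subset\Gamma\},\qquad\Gamma''=\bigcup_{k\in\Gamma'}[k-g,k+g]\subset\Gamma .
$$
We have $\#([0,n)\setminus\Gamma')\le(2g+1)\#([0,n)\setminus\Gamma)+2g$. So $\Gamma'$ has density one, or upper density one, whenever $\Gamma$ does.

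Let $J$ be a finite interval. Among the maximal intervals of $J\cap\Gamma'$ and of $J\setminus\Gamma''$, any two have at least $g$ integers between them. We $\rho$-shadow $x^*$ on the intervals of the second kind, and arbitrary points of the above separated sets on those of the first kind. This produces a $(J,r)$-separated set of at least $e^{D\#(J\cap\Gamma')}$ points, and shows that
$$
\log Z_r(J,t)\ge D\#(J\cap\Gamma')+t(v_J(x^*))-\|t\|\big(2Cs(J\cap\Gamma)+\eps s(J)\big),
$$
where $C=\max\|\phi-\alpha\|$. Now let $\sch$ be a scheme with $\var\sch\le M$. By \eqref{eq:parts} and the bound $\|\lambda_i\|\le\sum_{j\ge i}\|t_j\|/S_{n_j}$,
$$
P_r(\sch)\ge D\sum_jp_j\frac{\#(\Gamma'\cap[0,n_j))}{n_j}-\sum_j\|t_j\|\beta_{n_j}-\eps M,
$$
where $\beta_n=\|A^s_n\phi(x^*)-\alpha\|+2Cs(\Gamma\cap[0,n))/S_n\to0$. For fixed $M$, let the mesh tend to zero, using \eqref{eq:initial}, and then let $\eps\to0$. We obtain $\overline P_r(\alpha)\ge D$ if $\Gamma$ has upper density one, and $\underline P_r(\alpha)\ge D$ if it has density one. Theorem \ref{thm:vp} completes the proof.
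\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monotone}]
Let $s$ be nonincreasing. By \cite[Lemma 2.1]{BRS}, a bounded $s$-null sequence has $\liminf C_n(a)\le0$, so $\underline\Delta(s)=0$. If $S_n/(ns_n)$ is bounded, such a sequence has $C_n(a)\to0$ by \cite[Theorem 1.1]{BRS}, so $\overline\Delta(s)=0$. Otherwise \cite[Lemma 2.4]{BRS} gives $n_k\le m_k<n_{k+1}$ with $n_k/m_k\to0$ and $\sum_{i\le k}(S_{m_i}-S_{n_i})=o(S_{m_k})$. Then $\bigcup_k[n_k,m_k)$ is $s$-null and has upper density one.

Let $s$ be nondecreasing, so that $S_n\le ns_n$. We use the classical comparison of weighted means \cite[Chapter III]{H}. With $B_n=\sum_{k<n}s_ka_k$,
$$
nC_n(a)=\frac{B_n}{s_{n-1}}+\sum_{k=0}^{n-2}\Big(\frac1{s_k}-\frac1{s_{k+1}}\Big)B_{k+1}.
$$
The coefficients are nonnegative and sum to $1/s_0$, and the right side equals $n$ when each $B_k$ is replaced by $S_k$. So $B_n=o(S_n)$ implies $C_n(a)\to0$, and $\underline\Delta(s)=\overline\Delta(s)=0$. In each case Theorems \ref{thm:classical} and \ref{thm:constant} give the claim.
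\end{proof}

We end with two examples. The first is a class of weights, all comparable with the logarithmic one, in which monotonicity is necessary as well as sufficient.

\begin{ex}\label{ex:log}
Let $f\colon\R\to(0,\infty)$ be continuous and periodic, let $G(x)=f(\log x)/x$ and let $s_n=G(n+1)$. Then $\underline\Delta(s)=0$ if and only if $G$ is nonincreasing. For $f(u)=2+\sin(cu)$ this happens exactly when $|c|\le\sqrt3$.
\end{ex}

\begin{proof}
Sufficiency was shown in the previous proof. Let $\log b>0$ be a period of $f$, so that $G(bx)=G(x)/b$. If $G$ is not nonincreasing, there are disjoint bounded intervals $O_1,O_2\subset(1,\infty)$ of equal length, with $O_1$ to the left of $O_2$, such that $\theta=\int_{O_1}G\big/\int_{O_2}G<1$. Put
$$
\chi=\mathbf 1_{O_1}-\theta\mathbf 1_{O_2},\qquad a_k=\sum_{m\ge0}\chi(b^{-m}(k+1)).
$$
The sequence $a$ is bounded. The $m$-th term contributes to $\sum_ks_ka_k$ a Riemann sum of $\int G\chi=0$ with step $b^{-m}$. A truncation at $k<n$ cuts only boundedly many terms, each of bounded size. Hence $\sum_{k<n}s_ka_k=o(\log n)$, and $a$ is $s$-null.

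On the other hand, $\int_0^x\chi\ge0$ for all $x$, and this integral equals $(1-\theta)|O_1|$ for $x\ge\sup O_2$. Keeping only the largest $m$ with $b^m\sup O_2\le n$, we get
$$
nC_n(a)=\sum_{m\ge0}b^m\int_0^{b^{-m}n}\chi+O(\log n)\ge\frac{(1-\theta)|O_1|}{b\sup O_2}\,n-O(\log n).
$$
So $\underline\Delta(s)>0$ by Theorem \ref{thm:average}. For $f(u)=2+\sin(cu)$, the function $G$ is nonincreasing if and only if $f'\le f$, that is, $\sqrt{1+c^2}\le2$.
\end{proof}

The second example shows that for general weights there is no gap between the unweighted spectrum and the constant one.

\begin{ex}\label{ex:set}
Let $s=\mathbf 1_F$, where $F\subset\N$ is infinite, contains $0$, and has lower and upper densities $\underline d$ and $\overline d$. Let $\phi$ be a potential on the full shift on $N$ symbols which depends only on the first symbol. Then for $\alpha\in L(\phi)$,
\begin{align*}
\htop(E^s_\phi(\alpha))&=\overline d\,H_\phi(\alpha)+(1-\overline d)\log N,\\
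\hP(E^s_\phi(\alpha))&=\underline d\,H_\phi(\alpha)+(1-\underline d)\log N .
\end{align*}
The positive weight $s_n+2^{-n}$ has the same level sets.
\end{ex}

\begin{proof}
Here $H_\phi(\alpha)$ is the largest entropy of a distribution on the alphabet under which $\phi$ has mean $\alpha$. For $\mu\in\mathcal M^s_\phi(\alpha)$, subadditivity, concavity and continuity of entropy give
$$
H_\mu(\mathcal C_n)\le S_n\big(H_\phi(\alpha)+o(1)\big)+(n-S_n)\log N .
$$
Equality holds for the product measure which uses the optimal distribution on $F$ and the uniform one elsewhere. Since $H_\phi(\alpha)\le\log N$, the formulas follow from Theorem \ref{thm:vp}. Adding $2^{-n}$ to $s_n$ changes the numerator and the denominator of $A_n^s\phi$ by bounded amounts.
\end{proof}

\end{document}
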